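\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\R}{{\bf R}}
\newcommand{\eps}{\varepsilon}

\title{The weak completion of relativistic strings\\
can be read on a pair of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
Keywords: relativistic strings, augmented system, Lipschitz curves,
weak completion

\medskip\noindent
AMS classification: 35L65, 35Q75, 49J45

\section*{Abstract}

We give a short proof of Brenier's theorem that global relativistic strings
of graph type form weakly relatively compact families, whose closures consist
of the subrelativistic strings. The latter are the continuous image of a compact
set of pairs of Lipschitz curves, and the former come from the dense subset
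of unit speed pairs.

\section{Some unit speed curves and their limits}

Fix an integer $d\ge1$. The graph of a function $X:\R^2\to\R^d$ of the
variables $(t,s)$ is a relativistic string when it is a stationary surface
for the Minkowski area. A uniform limit of such graphs need not be one.
Brenier \cite[Theorem 4.1]{Br} identified the limits: they obey the same
augmented system of equations, with an inequality in place of the
relativistic constraints. The purpose of this note is to give a simpler,
self-contained proof of his theorem, which is restated in full as
Theorem \ref{main}.

The phenomenon is already visible on a single curve. Given a closed
interval $I$, let $K(I)$ be the set of all
$\gamma=(A,B):\R\to\R\times\R^d$ such that $\gamma(0)=0$ and
\begin{equation}\label{chords}
|\gamma(b)-\gamma(a)|\le b-a,\qquad
\frac{A(b)-A(a)}{b-a}\in I,\qquad\text{for all }a<b.
\end{equation}
Condition (\ref{chords}) means that $\gamma$ is Lipschitz, with
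$|\gamma'|\le1$ and $A'\in I$ almost everywhere. Let $S(I)\subset K(I)$ be
the subset defined by $|\gamma'|=1$ a.e.

\begin{Theorem}\label{curves}
For locally uniform convergence, $K(I)$ is a compact metrizable space in
which $S(I)$ is dense. More precisely, given $(A,B)\in K(I)$ and $\eps>0$,
there is $(A,B^\eps)\in S(I)$ with $|B^\eps-B|\le\eps$ on $\R$.
\end{Theorem}

\subsection*{Proof of Theorem \ref{curves}}

Since (\ref{chords}) passes to the limit, compactness follows from Ascoli's
theorem. For the approximation, set $\rho=\sqrt{1-(A')^2}$, so that
$|B'|\le\rho\le1$. On each interval $[a,b]=[k\eps,(k+1)\eps]$,
$k\in{\bf Z}$, write
$$
B(b)-B(a)=me,\qquad |e|=1,\qquad 0\le m\le\int_a^b\rho .
$$
By the intermediate value theorem, some $c\in[a,b]$ satisfies
$\int_a^c\rho-\int_c^b\rho=m$. Let $B^\eps$ vanish at $0$ and have derivative
$\rho e$ on $(a,c)$ and $-\rho e$ on $(c,b)$, for each $k$.
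Then $(A,B^\eps)\in S(I)$. The difference $B^\eps-B$ is $2$-Lipschitz and
vanishes on $\eps{\bf Z}$, so it is bounded by $\eps$. \hfill$\Box$

\subsection*{Comparison with earlier work}

The description of a string by two unit speed curves is classical in physics
(see \cite{KT} and \cite[Chapter 6]{VS}). Folding a curve to raise its speed
is the most elementary instance of convex integration \cite{Gr}.
Bellettini, Hoppe, Novaga and Orlandi \cite[Theorem 3.1]{BHNO} combined these
two ideas to find the uniform closure of closed strings in conformal
parametrization. Theirs is the closest argument to ours, and we take from it
the reduction to curves. They approximate by polygons, add a zigzag normal to
each edge and round the corners. Their result involves neither the constraint
$A'\in I$, which a normal zigzag may violate, nor the weak topology in the
variable $s$ that Brenier's theorem requires. We deal with the first point
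by leaving $A$ unchanged, and with the second by the identity (\ref{key})
below. That identity is the integral form of the Euler--Lagrange change of
variables, which is used in \cite{Br} and for which we also refer to
\cite{Wa,PY}.

The proof in \cite{Br} extracts limits of the Lagrangian maps, of their
inverses and of the initial data, and then identifies the limit through a weak
formulation. It also uses the preservation of convexity by a projective map,
the theorem describing weak-* limits by convex hulls \cite{Ta}, and a study of
extreme points to compute the hull. (An alternative based on the div-curl
lemma is mentioned there as well.) None of these steps is needed here. Beyond
Theorem \ref{curves}, we use only the calculus of Lipschitz functions and
the density of step functions in $L^1$.

\section{The augmented equations and their constraints}

This section recalls the definitions of \cite{Br}. The unknown is
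$U=(\tau,v,\eta,\zeta)\in\R^{1+1+d+d}$, and the augmented system is
\begin{equation}\label{system}
\begin{aligned}
(\partial_t+v\partial_s)\tau&=\tau\partial_s v,&\qquad
(\partial_t+v\partial_s)v&=\tau\partial_s\tau,\\
(\partial_t+v\partial_s)\eta&=-\tau\partial_s\zeta,&
(\partial_t+v\partial_s)\zeta&=-\tau\partial_s\eta .
\end{aligned}
\end{equation}
A solution with $\tau>0$ describes the graph given by
\begin{equation}\label{graph}
\tau\partial_sX=\eta,\qquad(\partial_t+v\partial_s)X=-\zeta,\qquad X(0,0)=0.
\end{equation}
We fix $\alpha\in\R$ and $0<\delta<1$, and consider the sets
\begin{align*}
M&=\{U;\ \tau^2+v^2+|\eta|^2+|\zeta|^2=1,\ \ \tau v=\eta\cdot\zeta\},\\
CM&=\{U;\ \tau^2+v^2+|\eta|^2+|\zeta|^2+2|\tau v-\eta\cdot\zeta|\le1\},\\
G_{\alpha,\delta}&=\{U;\ \delta\le\tau\pm(v-\alpha)\le1/\delta\}.
\end{align*}
Here and below, a condition containing $\pm$ is imposed for both signs.
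Strings valued in $M$ are called relativistic, and those valued in $CM$
subrelativistic. The role of $G_{\alpha,\delta}$ is to ensure global existence.

The Riemann invariants
$$
R_\pm=(v\pm\tau,\ \eta\mp\zeta)\in\R\times\R^d
$$
form a linear system of coordinates for $U$, and
$$
|R_\pm|^2=\tau^2+v^2+|\eta|^2+|\zeta|^2\pm2(\tau v-\eta\cdot\zeta).
$$
With $I_+=[\alpha+\delta,\alpha+1/\delta]$ and
$I_-=[\alpha-1/\delta,\alpha-\delta]$, we therefore have
\begin{equation}\label{sets}
M=\{|R_\pm|=1\},\quad CM=\{|R_\pm|\le1\},\quad
G_{\alpha,\delta}=\{v\pm\tau\in I_\pm\}.
\end{equation}

\begin{Definition}\label{generalized}
Let $U(t,\cdot)$, $t\in\R$, be measurable functions, each defined almost
everywhere and valued in $G_{\alpha,\delta}$. We say that $U$ is a generalized
solution of (\ref{system}) if there is a Lipschitz function $\xi:\R^2\to\R$,
with $\xi(0,0)=0$, such that each $\xi(t,\cdot)$ is a bi-Lipschitz
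homeomorphism of $\R$ and
\begin{align}
\partial_y\xi(t,y)&=\tau(t,\xi(t,y)),\label{jacobian}\\
R_\pm(t,\xi(t,y))&=R_\pm(0,\xi(0,y\pm t)),\label{transport}\\
(\partial_t\xi\pm\partial_y\xi)(t,y)&=(v\pm\tau)(0,\xi(0,y\pm t)).\label{flow}
\end{align}
The first two relations are required for every $t$ and a.e.\ $y$, and the third
for a.e.\ $(t,y)$.
\end{Definition}

With Theorem \ref{curves} at hand, two steps remain:\\
1) to parametrize the subrelativistic generalized solutions by pairs of curves;\\
2) to check that this parametrization is continuous.

\subsection*{Comment on the signs}

For smooth solutions, (\ref{system}) reads
$(\partial_t+(v\mp\tau)\partial_s)R_\pm=0$. If $\partial_t\xi=v(t,\xi)$ and
$\partial_y\xi=\tau(t,\xi)$, this says that $R_\pm(t,\xi(t,y))$ depends only on
$y\pm t$, which explains Definition \ref{generalized}. In the arXiv version of
\cite{Br}, formula (\ref{transport}) is printed with $y\mp t$. We have
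corrected this misprint.

\section{Integration by pairs of curves}

Set $K=K(I_+)\times K(I_-)$ and $S=S(I_+)\times S(I_-)$. To a pair
$\gamma=(\gamma_+,\gamma_-)\in K$, with $\gamma_\pm=(A_\pm,B_\pm)$, we attach
\begin{equation}\label{xi}
\xi^\gamma(t,y)=\frac{A_+(y+t)-A_-(y-t)}2 .
\end{equation}
Since $\alpha+\delta\le A_+'\le1$ and $-1\le A_-'\le\alpha-\delta$, we have
$\delta\le\partial_y\xi^\gamma\le1$. So each $\xi^\gamma(t,\cdot)$ is an
increasing bi-Lipschitz homeomorphism of $\R$. In particular it preserves
null sets, and we can define $U^\gamma(t,\cdot)$ almost everywhere, for every
$t$, by prescribing its Riemann invariants:
\begin{equation}\label{R}
R_\pm(t,\xi^\gamma(t,y))=\gamma_\pm'(y\pm t).
\end{equation}

\begin{Proposition}\label{param}
The generalized solutions valued in $CM\cap G_{\alpha,\delta}$ are exactly
the $U^\gamma$ with $\gamma\in K$. Those valued in $M\cap G_{\alpha,\delta}$
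are exactly the $U^\gamma$ with $\gamma\in S$.
\end{Proposition}

\subsection*{Proof}

Let $\gamma\in K$. By (\ref{sets}), $U^\gamma$ is valued in
$CM\cap G_{\alpha,\delta}$, and also in $M$ if $\gamma\in S$.
By (\ref{xi}) and (\ref{R}), the two sides of (\ref{jacobian}) equal
$\frac12(A_+'(y+t)-A_-'(y-t))$, those of (\ref{transport}) equal
$\gamma_\pm'(y\pm t)$, and those of (\ref{flow}) equal $A_\pm'(y\pm t)$.
Thus $U^\gamma$ is a generalized solution.

Conversely, given a generalized solution $U$ valued in
$CM\cap G_{\alpha,\delta}$, put
$$
\gamma_\pm(x)=\int_0^xR_\pm(0,\xi(0,y))\,dy .
$$
By (\ref{sets}), $\gamma\in K$, and $\gamma\in S$ if $U$ is valued in $M$.
By (\ref{flow}), the Lipschitz functions $\xi$ and $\xi^\gamma$ have the same
gradient a.e. Both vanish at the origin, so they are equal. Now
(\ref{transport}) is (\ref{R}), that is, $U=U^\gamma$. \hfill$\Box$

\subsection*{Integral form}

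Weak convergence will concern the conservative variables
$$
TU=(h,q,Y,Z)=\frac1\tau(1,v,\eta,\zeta).
$$
Write $u^\gamma=TU^\gamma$. On $CM\cap G_{\alpha,\delta}$ we have
$\tau\ge\delta$ and $|U|\le1$, whence
\begin{equation}\label{bound}
|u^\gamma|\le2/\delta .
\end{equation}
By (\ref{R}), $(1,v,\eta,\zeta)(t,\xi^\gamma(t,y))$ is the $y$-derivative of
\begin{equation}\label{Phi}
\Phi^\gamma(t,y)=\Bigl(y,\ \frac{A_++A_-}2,\ \frac{B_++B_-}2,\
\frac{B_--B_+}2\Bigr),
\end{equation}
where $A_\pm$ and $B_\pm$ are evaluated at $y\pm t$. The substitution
$s=\xi^\gamma(t,y)$, $ds=\tau\,dy$, then gives, for all $t$ and all $a<b$,
\begin{equation}\label{key}
\int_{\xi^\gamma(t,a)}^{\xi^\gamma(t,b)}u^\gamma(t,s)\,ds
=\Phi^\gamma(t,b)-\Phi^\gamma(t,a).
\end{equation}
No derivative of $\gamma$ appears in the endpoints or in the right-hand side.
This is why uniform convergence of the curves will be enough.

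\section{Weak completion through pairs of curves}

Let $\Sigma_{\alpha,\delta}$ be the set of generalized solutions valued in
$M\cap G_{\alpha,\delta}$. As in \cite{Br}, a solution $U$ is identified with
$TU$, regarded as an element of
$$
E=C^0(\R;L^\infty_{weak^*}(\R;\R^{1+1+d+d})).
$$
This is a Hausdorff space, whose topology is given by the seminorms
$$
u\mapsto\sup_{|t|\le L}\Bigl|\int_\R u(t,s)g(s)\,ds\Bigr|,
\qquad L>0,\quad g\in L^1(\R).
$$

\begin{Theorem}[Brenier]\label{main}
For the topology induced by $E$ through $T$, the set $\Sigma_{\alpha,\delta}$
has compact closure, and this closure consists exactly of the generalized
solutions of (\ref{system}) valued in $CM\cap G_{\alpha,\delta}$.
\end{Theorem}

\subsubsection*{Comment on the approximating strings}

Our construction gives a little more than the theorem states. The fields
$\tau$, $v$ and the map $\xi^\gamma$ depend only on $A_+$ and $A_-$, which
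Theorem \ref{curves} leaves unchanged. Moreover, by the chain rule, the graph
(\ref{graph}) of $U^\gamma$ is given by
$$
X(t,\xi^\gamma(t,y))=\frac{B_+(y+t)+B_-(y-t)}2 .
$$
So each $U^\gamma$ has relativistic approximations with the \emph{same}
$\tau$ and $v$, and with $|X^\eps-X|\le\eps$ on the \emph{whole} of $\R^2$.
In particular, when $v=0$ and $\tau$ is a constant $\kappa$, they still solve
$\partial_{tt}X=\kappa^2\partial_{ss}X$, as required in
\cite[Theorem 1.1]{Br}.

\subsubsection*{Proof of Theorem \ref{main}}

We claim that, for each $g\in L^1(\R)$, the function
$$
F_g(\gamma,t)=\int_\R u^\gamma(t,s)g(s)\,ds
$$
is continuous on $K\times\R$. It is linear in $g$, and
$|F_g|\le2\|g\|_{L^1}/\delta$ by (\ref{bound}). Since step functions are dense
in $L^1$, we may assume that $g$ is the indicator function of a compact
interval $J$.

Let $(\gamma_n,t_n)\to(\gamma,t)$. Choose $a,b$ such that
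$J=[\xi^\gamma(t,a),\xi^\gamma(t,b)]$, and set
$J_n=[\xi^{\gamma_n}(t_n,a),\xi^{\gamma_n}(t_n,b)]$.
For fixed $y$, the expressions (\ref{xi}) and (\ref{Phi}) are continuous in
$(\gamma,t)$. Hence the endpoints of $J_n$ tend to those of $J$, and
(\ref{key}) gives
$$
\int_{J_n}u^{\gamma_n}(t_n,s)\,ds\longrightarrow\int_Ju^\gamma(t,s)\,ds .
$$
By (\ref{bound}), replacing $J_n$ with $J$ changes the left-hand side by a
quantity that tends to zero. This proves the claim.

It follows that each $u^\gamma$ belongs to $E$. Also, $K$ is a compact metric
space by Theorem \ref{curves}, so $F_g$ is uniformly continuous on each
$K\times[-L,L]$. Thus $\gamma\mapsto u^\gamma$ is continuous from $K$ to $E$.
The image of $K$ is therefore compact (and sequentially compact), hence closed.
Since $S$ is dense in $K$, again by Theorem \ref{curves}, each point of this
image is the limit of a sequence from the image of $S$. By Proposition
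\ref{param}, the image of $S$ is $\Sigma_{\alpha,\delta}$, and the image of
$K$ is the set of generalized solutions valued in $CM\cap G_{\alpha,\delta}$.
\hfill$\Box$

\end{document}
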